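\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Prob}{{\rm P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=17pt

\vglue15pt
\centerline{\LARGE The smoothing transform and its branching measures}

\bigskip
\centerline{\LARGE without moment conditions}

\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} The total mass of the uniform measure on a Galton--Watson tree, and more generally of a Mandelbrot cascade, solves the equation in law $X=\sum_i T_iX_i$. Under moment conditions on the weights $T_i$, the solution is known to be unique up to scaling. We describe all non-negative solutions for arbitrary non-lattice weights: given the tree, they are superpositions of stable laws, possibly of many exponents. We then show that uniqueness is false in general, and we determine exactly which intensities of the weights guarantee it. When it fails, a single tree can carry branching measures of every Hausdorff dimension in $[0,1]$.\par}

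\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries R\'esum\'e.} La masse totale de la mesure uniforme sur un arbre de Galton--Watson, et plus g\'en\'eralement d'une cascade de Mandelbrot, v\'erifie l'\'equation en loi $X=\sum_i T_iX_i$. Sous des conditions de moments sur les poids $T_i$, la solution est unique \`a un facteur d'\'echelle pr\`es. Nous d\'ecrivons toutes les solutions positives pour des poids non arithm\'etiques quelconques~: sachant l'arbre, ce sont des superpositions de lois stables, dont l'exposant peut varier. Nous montrons ensuite que l'unicit\'e est fausse en g\'en\'eral, et nous d\'eterminons les intensit\'es qui la garantissent. Un m\^eme arbre peut porter des mesures de branchement de toutes les dimensions entre $0$ et $1$.\par}

\section{Introduction}

Let $\cT$ be a Galton--Watson tree with root $e$ whose edges carry positive weights. Independently for each vertex, the weights of the edges leading to its children form a copy of a random sequence $(T_i,\,1\le i\le \nu)$. The number $\nu$ may be $0$ or $\infty$, and $\nu,T_1,T_2,\ldots$ may be dependent. We write $|u|$ for the generation of a vertex $u$, and $L(u)$ for the product of the weights between $e$ and $u$. The intensity of the weights is the measure $\mu(\cdot):=E[\#\{i: T_i\in\cdot\}]$ on $(0,\infty)$, and we set
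$$
m(\theta):=\int s^{\theta}\mu(ds),\qquad \Theta:=\{\theta\in[0,1]:\ m(\theta)\le 1\}.
$$
Our only standing assumption is $m(0)=E[\nu]\in(1,\infty]$. By convexity and Fatou's lemma, $\Theta$ is either empty or a compact interval of $(0,1]$. In the second case we let $\alpha:=\min\Theta$. We call $\mu$ non-lattice if its support generates a dense subgroup of the multiplicative group $(0,\infty)$. We study the fixed point equation of the smoothing transform,
\begin{equation}\label{fp}
X\ \stackrel{\rm law}{=}\ \sum_{i=1}^{\nu}T_iX_i ,
\end{equation}
where the $X_i$ are independent copies of $X$, independent of the weights. A solution is a law on $[0,\infty)$, other than $\delta_0$, which satisfies (\ref{fp}).

A measurable function $H$ of the weighted tree is called a functional, and $H^u$ denotes its value on the subtree rooted at $u$. The boundary $S(\cT)$ is the set of rays $r=(r_0,r_1,\ldots)$ issued from the root, and $[u]$ is the set of rays through $u$.

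\bigskip

\noindent{\bf Definition}. A {\it cascade of exponent $\theta$} is a functional $W$ with values in $[0,\infty)$, not almost surely zero, such that $W=\sum_{|u|=1}L(u)^{\theta}\,W^u$ a.s. Its {\it branching measure} is the measure $M$ on $S(\cT)$ given by $M([u]):=L(u)^{\theta}\,W^u$. A {\it spectrum} is a functional $W(d\theta)$ with values in the finite measures on $\Theta$, not almost surely zero, such that
\begin{equation}\label{spectrum}
W(d\theta)=\sum_{|u|=1}L(u)^{\theta}\,W^u(d\theta)\qquad\mbox{a.s.}
\end{equation}

When the weights are at most $1$, we equip $S(\cT)$ with the distance $L(r\wedge r')$, where $r\wedge r'$ is the last common vertex of $r$ and $r'$. Then $\dim(M)$ is the least Hausdorff dimension of a set carrying $M$.

The basic example is $T_i=1/E[\nu]$, with $E[\nu]<\infty$. The limit constructed by Seneta \cite{seneta} and Heyde \cite{heyde} is a cascade of exponent $1$, and its normalized branching measure is the uniform measure. For the distance above, the dimension is $1$ if $E[\nu\ln^+\nu]<\infty$ (\cite{hawkes}, \cite{lpp95}). Answering a question of \cite{lpp97}, A\"id\'ekon \cite{aidekon} proved that it is $0$ otherwise (for trees without leaves). So without the XlogX condition there is still one canonical measure, but its dimension collapses. We ask what remains of this picture for general weights.

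Equation (\ref{fp}) goes back to Mandelbrot \cite{mandelbrot}, Kahane and Peyri\`ere \cite{kp} and Biggins \cite{biggins77}. Durrett and Liggett \cite{dl} solved it for bounded $\nu$ under a moment assumption. The hypotheses were then weakened by Liu \cite{liu}, by Biggins and Kyprianou \cite{bk97}, \cite{bk05}, and by Alsmeyer, Biggins and Meiners \cite{abm}; see also \cite{am} for another approach. The results of \cite{abm} require one of the following two conditions:
\begin{itemize}
\item[(a)] $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$;
\item[(b)] $m(\alpha)=1$, $E[\sum_i T_i^{\alpha}\ln T_i]\in(-\infty,0)$ and $E[(\sum_iT_i^{\alpha})\ln^+(\sum_iT_i^{\alpha})]<\infty$.
\end{itemize}
If $\mu$ is non-lattice, $\nu<\infty$ a.s., and (a) or (b) holds, then there is a cascade $W$ of exponent $\alpha$ such that the Laplace transforms of the solutions are exactly
\begin{equation}\label{classical}
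E\big[\exp(-c\,t^{\alpha}W)\big],\qquad c>0
\end{equation}
(\cite{abm}, Proposition 2.1, Corollary 2.3 and Theorem 6.2). Our first theorem needs no moment condition, and does not assume that $m$ takes the value $1$.

\begin{theorem}\label{all}
If $\Theta$ is empty, then (\ref{fp}) has no solution. Otherwise, suppose that $\mu$ is non-lattice or that $\alpha=1$. Then the formula
\begin{equation}\label{representation}
E\big[e^{-tX}\big]=E\Big[\exp\Big(-\int_{\Theta}t^{\theta}\,W(d\theta)\Big)\Big],\qquad t>0,
\end{equation}
defines a bijection between the spectra, up to a.s.\ equality, and the solutions of (\ref{fp}).
\end{theorem}

In particular, when $\alpha=1$ every solution is the law of a cascade. This is the endogeny property of Aldous and Bandyopadhyay (\cite{ab}, Open Problem 18), proved in \cite{abm} under (a) or (b). One could expect (\ref{representation}) always to reduce to (\ref{classical}). It does not.

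\begin{theorem}\label{many}
Let $\mu$ be a measure on $(0,\infty)$ with $m(0)>1$ and $\Theta\ne\emptyset$, for which {\rm (a)} fails. There is a weighted tree with intensity $\mu$ and $\nu<\infty$ a.s.\ which has, for every $\theta\in\Theta$ and $\omega\in\{0,1\}^{\{1,2,\ldots\}}$, a cascade $W_{\theta,\omega}$ of exponent $\theta$. No two of the solutions with Laplace transforms $E[\exp(-t^{\theta}W_{\theta,\omega})]$ are equal up to scaling.

Consequently, a non-lattice intensity with $\Theta\neq\emptyset$ guarantees uniqueness up to scaling, among trees with $\nu<\infty$ a.s., if and only if it satisfies {\rm (a)}.
\end{theorem}

Thus every exponent allowed by Theorem \ref{all} can occur, all on the same tree. The intensity may be very regular. For instance, $\mu(ds)=\frac12 s^{-2}\exp(-\sqrt{\ln(1/s)})\,ds$ on $(0,1)$ has $\alpha=1$, $m(1)=1$ and $E[\sum_iT_i|\ln T_i|^p]<\infty$ for all $p\ge0$, so that only the XlogX part of (b) fails. The theorem also applies to intensities in the boundary case $m(1)=1$, $E[\sum_iT_i\ln T_i]=0$. There it shows that the critical travelling wave of a branching random walk need not be unique up to translation.

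The alternative between dimensions $0$ and $1$ disappears as well.

\begin{theorem}\label{dimension}
In Theorem \ref{many}, suppose that $\alpha=1$ and that $\mu$ is carried by $(0,1]$. The tree can be chosen so that, for every $\omega$, the branching measure $M_{\omega}$ of $W_{1,\omega}$ satisfies
$$
\dim(M_{\omega})=\sum_{n\ge1}\omega_n2^{-n}\qquad\mbox{a.s. on }\{W_{1,\omega}>0\}.
$$
\end{theorem}

Our criterion for uniqueness is in terms of $\mu$; we do not characterize uniqueness for an individual law of the weights. Theorem \ref{all} leaves aside the lattice case with $\alpha<1$, where periodic factors appear already in \cite{dl}.

Earlier proofs of (\ref{classical}) mostly go through the regular variation of $1-E[e^{-tX}]$ at $0$. We do not use it. In Section \ref{sect_mart} we show that the limit of the usual multiplicative martingale is almost surely superharmonic for $\mu$, and that the argument can be repeated on the defect of harmonicity. Theorem \ref{all} follows in Section \ref{sect_all} from Choquet's theorem. As in \cite{aidekon}, the unusual measures come from bursts of offspring. In Section \ref{sect_bursts} we arrange the bursts so that each kind gives access to two rarer kinds, and mass can then be fed from infinity along any chain of bursts. Theorems \ref{many} and \ref{dimension} are proved in Section \ref{sect_many}.

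\section{A multiplicative martingale}\label{sect_mart}

In this section $\phi$ is the Laplace transform of a solution, and $f:=1-\phi$. The function $f$ is positive, increasing and concave on $(0,\infty)$, and $f(0+)=0$. Equation (\ref{fp}) says that $g=f$ satisfies
\begin{equation}\label{functional}
g(t)=E\Big[1-\prod_{i}\big(1-g(tT_i)\big)\Big],\qquad t>0 .
\end{equation}
For an integer $K\ge1$, let $\mu_K$ be the intensity of the weights $T_i$ with $i\le K$ and $1/K\le T_i\le K$. Let $g$ be any measurable solution of (\ref{functional}) with $0\le g\le f$. Keeping only these weights in the product, and using $1-\prod_i(1-x_i)=\sum_ix_i\prod_{j<i}(1-x_j)$, we get
\begin{equation}\label{linear}
g(t)\ge \big(1-f(Kt)\big)^K\int g(ts)\,\mu_K(ds).
\end{equation}

\begin{lemma}\label{nonempty}
The set $\Theta$ is not empty, and $\sup_{|u|=n}L(u)\to0$ a.s.
\end{lemma}

\noindent{\it Proof}. Take $K$ large enough that $\mu_K\ne0$, and let $\mu_K^{*n}$ be the $n$-th multiplicative convolution power. We iterate (\ref{linear}) with $g=f$, and use $f(ts)\ge\min(1,s)f(t)$. This gives
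$$
f(t)\ge \big(1-f(K^nt)\big)^{Kn}f(t)\int\min(1,s)\,\mu_K^{*n}(ds).
$$
Letting $t\to0$, we see that the integral is at most $1$. Let $\theta$ minimize $m_K(\theta):=\int s^{\theta}\mu_K(ds)$ on $[0,1]$. Let $(S_n)$ be a random walk whose steps have the law of $\ln s$ under $s^{\theta}\mu_K(ds)/m_K(\theta)$. Then
$$
1\ge\int\min(1,s)\,\mu_K^{*n}(ds)=m_K(\theta)^n\,E\big[e^{-\theta S_n^+-(1-\theta)S_n^-}\big].
$$
The steps are bounded. Their mean $m_K'(\theta)/m_K(\theta)$ is non-positive if $\theta>0$ and non-negative if $\theta<1$. Hence $E[\theta S_n^++(1-\theta)S_n^-]=O(\sqrt n)$, and Jensen's inequality yields $m_K(\theta)\le1$. The compact sets $\{\theta\in[0,1]:m_K(\theta)\le1\}$ are therefore non-empty. They decrease to $\Theta$, so $\Theta\neq\emptyset$.

Take $\theta\in\Theta$. If $m(\theta)<1$, then $\sum_uL(u)^{\theta}$ has finite mean, and the second claim follows. If $m(\theta)=1<m(0)$, it is a theorem of Biggins \cite{biggins98}; see also Lemma 3.1 of \cite{shi}. $\Box$

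\bigskip

We call a functional $H$, with values in the functions from $(0,\infty)$ to $[0,\infty)$, {\it additive} if almost surely
\begin{equation}\label{additive}
H(t)=\sum_{|u|=1}H^u(tL(u))\qquad\mbox{for all }t>0 .
\end{equation}
Following \cite{neveu}, \cite{bk97} and \cite{abm}, we attach an additive functional to $\phi$. Let
$$
Y_n(t):=-\sum_{|u|=n}\ln\phi(tL(u)).
$$
Then $e^{-Y_n(t)}$ is a bounded martingale with mean $\phi(t)$, so $Y_n(t)$ has a limit $Y(t)\in[0,\infty]$ for all rational $t>0$, almost surely. Each $Y_n$ is non-negative, non-decreasing and concave. Therefore
\begin{equation}\label{growth}
\min(1,t)\,Y(1)\le Y(t)\le\max(1,t)\,Y(1).
\end{equation}
Since $E[e^{-Y(t)}]=\phi(t)\to1$ as $t\to0$, we have $Y(1)<\infty$ a.s. By concavity the convergence then holds for all $t>0$, and $Y$ is concave and continuous. Fatou's lemma gives $Y(t)\ge\sum_{|u|=1}Y^u(tL(u))$. Applying $E[e^{-\,\cdot\,}]$ to either side gives $\phi(t)$, so equality holds a.s.\ for rational $t$. It extends to all $t$, because the left side is continuous and the right side is monotone. Thus $Y$ is additive.

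\bigskip

\noindent{\bf Remark A}. Let $H$ be additive and $\phi_H(t):=E[e^{-H(t)}]$. If $\cF_n$ is the $\sigma$-field of the first $n$ generations, then $E[e^{-H(t)}\,|\,\cF_n]=\prod_{|u|=n}\phi_H(tL(u))$. So $1-\phi_H$ solves (\ref{functional}), and for each $t$,
\begin{equation}\label{recover}
H(t)=-\lim_{n\to\infty}\sum_{|u|=n}\ln\phi_H(tL(u))\qquad\mbox{a.s.}
\end{equation}
Hence $H$ is determined by $\phi_H$. The same argument works if $H$ also depends on marks of the vertices, each mark being drawn together with the weights of the children. Then (\ref{recover}) shows that $H$ is in fact a function of the weights alone.

\bigskip

By Lemma \ref{nonempty}, $\mu$ is finite on compact subsets of $(0,\infty)$. Let $\cR$ be the countable family of restrictions of $\mu$ to compact intervals of $(0,\infty)$ with rational endpoints. For $\rho\in\cR$, set $P_{\rho}H(t):=\int H(ts)\rho(ds)$.

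\begin{proposition}\label{differences}
Almost surely, for all $n\ge0$ and $\rho_1,\ldots,\rho_n\in\cR$,
\begin{equation}\label{cm}
(I-P_{\rho_1})\cdots(I-P_{\rho_n})\,Y\ge0\qquad\mbox{on }(0,\infty).
\end{equation}
\end{proposition}

\noindent{\it Proof}. Let $\cH$ be the set of additive functionals $H$ which are continuous in $t$ and satisfy $0\le H\le Y$ a.s. It contains $Y$, so it is enough to show that $\cH$ is stable under $I-P_{\rho}$.

Let $H\in\cH$ and $g:=1-\phi_H$. Then $0\le g\le f$, and $g$ solves (\ref{functional}). By Lemma \ref{nonempty}, $\sup_{|u|=n}g(tL(u))\to0$, so (\ref{recover}) becomes
\begin{equation}\label{sumlimit}
H(t)=\lim_{n\to\infty}\sum_{|u|=n}g(tL(u))\qquad\mbox{a.s.}
\end{equation}
Fix $t$ and $K$. We apply (\ref{linear}) at each point $tL(u)$ and sum over $|u|=n$:
$$
\sum_{|u|=n}g(tL(u))\ge\Big(1-f\big(Kt\sup_{|u|=n}L(u)\big)\Big)^K\int\sum_{|u|=n}g(tsL(u))\,\mu_K(ds).
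$$
By Fubini's theorem, almost surely (\ref{sumlimit}) holds at $ts$ for $\mu_K$-a.e.\ $s$. Fatou's lemma then gives $H(t)\ge\int H(ts)\mu_K(ds)$. Letting $K\to\infty$, we obtain $H(t)\ge P_{\rho}H(t)$ a.s. By continuity, this holds a.s.\ for all $t$.

Finally, $P_{\rho}H$ is continuous, and it is additive, as one sees by integrating (\ref{additive}). Hence $H-P_{\rho}H\in\cH$. $\Box$

\section{Proof of Theorem \ref{all}}\label{sect_all}

The next proposition is deterministic. Its proof adapts Deny's extreme point argument for the convolution equation \cite{deny}. Superharmonicity alone would not be enough, and all the inequalities (\ref{cm}) are used.

\begin{proposition}\label{choquet}
Suppose that $\Theta\neq\emptyset$, and that $\mu$ is non-lattice or $\alpha=1$. Let $Y$ be a non-negative concave function on $(0,\infty)$ satisfying (\ref{cm}). Then $Y(t)=\int_{\Theta}t^{\theta}\,W(d\theta)$ for some finite measure $W$.
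\end{proposition}

\noindent{\it Proof}. For a Radon measure $\sigma$ on $(0,\infty)$, define $D_s\sigma$ by $\int g\,d(D_s\sigma)=\int g(t/s)\sigma(dt)$, and let $P_{\rho}\sigma:=\int D_s\sigma\,\rho(ds)$. On measures of the form $H(t)\,dt/t$, this agrees with the previous definition of $P_{\rho}$. The operators $P_{\rho}$ are positive and vaguely continuous, and they commute.

Let $\cC$ be the closed convex cone of measures $\sigma\ge0$ which satisfy (\ref{cm}) in place of $Y$. It is stable under $P_{\rho}$ and $I-P_{\rho}$. The set
$$
\cK:=\Big\{\sigma\in\cC:\ \int\min(t,t^{-2})\,\sigma(dt)\le1\Big\}
$$
is convex, compact and metrizable for the vague topology. Since $Y$ satisfies (\ref{growth}), a positive multiple of $Y(t)\,dt/t$ lies in $\cK$. By Choquet's theorem \cite{phelps}, each point of such a set is the barycentre of a probability on its extreme points. So there is a finite measure $\Pi$ on the non-zero extreme points of $\cK$ such that
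\begin{equation}\label{barycentre}
Y(t)\,\frac{dt}{t}=\int\sigma(dt)\,\Pi(d\sigma).
\end{equation}

Let $\sigma$ be a non-zero extreme point. If $\sigma$ is the sum of two elements of $\cC$, then both are multiples of $\sigma$. Writing $\sigma=P_{\rho}\sigma+(I-P_{\rho})\sigma$, we see that $P_{\rho}\sigma$ is a multiple of $\sigma$ for every $\rho\in\cR$. Shrinking the interval of $\rho$ to a point $s$ of the support of $\mu$, we find that $D_s\sigma=c(s)\sigma$ for some $c(s)>0$. The points $s$ with this property form a closed subgroup, on which $c$ is a continuous homomorphism.

Let $G$ be the closed subgroup generated by the support of $\mu$. It is not $\{1\}$, because $m$ is not constant. We have shown that $D_s\sigma=s^{\theta}\sigma$ for all $s\in G$, for some real $\theta=\theta(\sigma)$. Moreover $m(\theta)\le1$, since $P_{\rho}\sigma\le\sigma$ for all $\rho\in\cR$.

For $g\ge0$ continuous with compact support and $s\in G$, (\ref{barycentre}) gives
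\begin{equation}\label{test}
\int g(t)\,Y(st)\,\frac{dt}{t}=\int s^{\theta(\sigma)}\Big(\int g\,d\sigma\Big)\,\Pi(d\sigma).
\end{equation}
The left side is $O(\max(1,s))$ as $s\to0$ and as $s\to\infty$. Hence $\theta(\sigma)\in[0,1]$, and so $\theta(\sigma)\in\Theta$, for $\Pi$-a.e.\ $\sigma$.

If $\mu$ is non-lattice, then $G=(0,\infty)$ and $\sigma$ is a multiple of $t^{\theta(\sigma)}dt/t$. The claim follows from (\ref{barycentre}) and the continuity of $Y$. If $\alpha=1$, then $\Theta=\{1\}$, and (\ref{test}) shows that $Y(st)=sY(t)$ for $s\in G$. As $Y(t)/t$ is non-increasing, it is constant. $\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{all}}. The first assertion is contained in Lemma \ref{nonempty}. Given a solution, Propositions \ref{differences} and \ref{choquet} show that $Y(t)=\int_{\Theta}t^{\theta}W(d\theta)$ a.s. The functions $\theta\mapsto e^{n\theta}$, $n\ge0$, span a dense subspace of the continuous functions on $\Theta$. So $W$ is uniquely and measurably determined by $Y$, and (\ref{additive}) implies (\ref{spectrum}). Since $\phi(t)=E[e^{-Y(t)}]<1$, the functional $W$ is a spectrum and (\ref{representation}) holds.

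Conversely, let $W$ be a spectrum and $H(t):=\int_{\Theta}t^{\theta}W(d\theta)$. Given the tree, $e^{-H}$ is the Laplace transform of an infinitely divisible law on $[0,\infty)$. Hence $\phi_H$ is the Laplace transform of a law other than $\delta_0$. As $H$ is additive, Remark A shows that this law is a solution and that it determines $W$. $\Box$

\section{A tree with bursts of offspring}\label{sect_bursts}

From now on $\Theta\ne\emptyset$ and $m=\infty$ on $[0,\alpha)$. For $\ell\in\mathbb{Z}$, let $I_{\ell}:=(e^{-\ell-1},e^{-\ell}]$. Since $m(\alpha)\le1$, the divergence of $m$ comes from small weights, and $\limsup_{\ell\to\infty}\ell^{-1}\ln\mu(I_{\ell})=\alpha$. We fix an infinite set $\Lambda$ of positive integers along which this is a limit.

Each vertex $u$ receives an independent type $J(u)$. The types are the {\it special} types $1,2,\ldots$, the {\it ordinary} types $1^*,2^*,\ldots$, and $0$. Type $a$ has probability $\pi_a$ and comes with a finite measure $\mu_a$. Given $J(u)=a$, the weights of the children of $u$ form a Poisson process of intensity $\mu_a/\pi_a$. We will choose an increasing sequence $(\ell_h,h\ge1)$ in $\Lambda$ with $\ell_h>h$, and set $\mu_0:=0$,
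$$
\mu_h:=\frac12\,\mu\big|_{I_{\ell_h}},\qquad \mu_{h^*}:=\Big(\mu-\sum_{j\ge1}\mu_j\Big)\Big|_{I_h\cup I_{1-h}} .
$$
Then $\sum_a\mu_a=\mu$, so the tree has intensity $\mu$, and $\nu<\infty$ a.s. The measure $\mu_{h^*}$ depends only on $\ell_1,\ldots,\ell_{h-1}$.

Let $m_a(\theta):=\int s^{\theta}\mu_a(ds)$, and $m_{\cA}:=\sum_{a\in\cA}m_a$ for a set of types $\cA$. We put $\cA_0:=\emptyset$ and
$$
\cA_h:=\{1,\ldots,h\}\cup\{1^*,\ldots,h^*\},\qquad \cB_h:=\cA_h\setminus\{h\}.
$$
The types in $\cA_h$ use at most half of $\mu$ on $(0,e^{-h-1}]$. Whatever the $\ell_j$ are, we thus have
\begin{equation}\label{kappa}
m_{\cA_h}(\theta)\le1-\kappa_h\quad\mbox{for }\theta\in\Theta,\qquad\mbox{where }\ \kappa_h:=\frac12\int_{(0,e^{-h-1}]}s\,\mu(ds)>0 .
\end{equation}

The parameters are chosen recursively, starting from $\pi_1:=1/2$ and $\eta_0:=1/16$. At step $h\ge1$ we choose, in this order,
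\begin{itemize}
\item $\beta_h\in(0,\alpha)$ such that $m_{\cB_h}(\beta_h)<1$, which is possible by (\ref{kappa}) and continuity;
\item $\pi_{h^*}>0$ small enough;
\item $\ell_h\in\Lambda$ large enough, and we set $\pi_k:=e^{-\gamma_k\ell_h}$ for $k\in\{2h,2h+1\}$;
\item $\eta_h\in(0,\eta_{h-1}/2]$ small enough.
\end{itemize}
Here $\gamma_k:=\beta_h$ if $\alpha<1$. If $\alpha=1$ and $k$ has binary digits $1\omega_1\ldots\omega_n$, we take
\begin{equation}\label{gamma}
\gamma_k:=1-\sum_{p=1}^n\omega_p2^{-p}-2^{-n-1}.
\end{equation}
In both cases, for $k\in\{2h,2h+1\}$,
\begin{equation}\label{margin}
0<\gamma_k<\alpha\qquad\mbox{and}\qquad \min_{\theta\in\Theta}\Big(\frac{\gamma_k\theta}{\beta_h}+\alpha-\theta-\gamma_k\Big)>0 .
\end{equation}
We require $\pi_{h^*}+\pi_{2h}+\pi_{2h+1}\le2^{-h-1}$, and give the remaining probability to type $0$. Each parameter will be subject to finitely many further requirements of being small or large, which involve only earlier choices.

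Fix $\theta\in\Theta$. For a special type $i$, let $\cL_i$ be the set of vertices of type $i$ whose strict ancestors all have their types in $\cA_{\lfloor i/2\rfloor}$. Since $i\notin\cA_{\lfloor i/2\rfloor}$, a ray meets $\cL_i$ at most once. Let
$$
Z_i:=\sum_{u\in\cL_i}L(u)^{\theta},\qquad\mbox{so that}\qquad E[Z_i]=\frac{\pi_i}{1-m_{\cA_{\lfloor i/2\rfloor}}(\theta)} .
$$
For $k\in\{2i,2i+1\}$, set
\begin{equation}\label{q}
q_k:=E[Z_k\,|\,J(e)=i]=\frac{m_i(\theta)\,\pi_k}{\pi_i\,(1-m_{\cA_i}(\theta))} .
\end{equation}
We define $Q_1:=1$, $Q_k:=Q_iq_k$, and $U_i:=Z_i/Q_i$. The number $Q_k$ is a positive continuous function of $\theta\in\Theta$, known once $\ell_i$ is chosen. We may therefore require that
\begin{equation}\label{eta}
4\eta_i<\pi_k\quad\mbox{and}\quad \eta_iQ_k\le2^{-i-2}\qquad\mbox{for }k\in\{2i,2i+1\},\ \theta\in\Theta .
\end{equation}

In the rest of the section $i\ge1$, $j:=\lfloor i/2\rfloor$ and $k\in\{2i,2i+1\}$. We split $Z_k=A+B+C$ as follows:
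\begin{itemize}
\item $A$ is the contribution of the vertices of $\cL_k$ with no ancestor of type $i$;
\item $B:=\sum_{v\in\cL_i}L(v)^{\theta}Z_k^v$ is the contribution of those with an ancestor in $\cL_i$;
\item $C$ is the contribution of the others.
\end{itemize}

\begin{proposition}\label{step}
The parameters can be chosen so that, for all such $i,k$ and all $\theta\in\Theta$,
$$
\Prob\Big(\frac{A+C}{Q_k}+\Big|\frac{B}{Q_k}-U_i\Big|>\eta_j\Big)\le\eta_j .
$$
\end{proposition}

\noindent{\it Proof}. The quantities $\eta_j$, $Q_i$ and $E[Z_i]$ are known at the end of step $j$, and $j<i$. It is therefore enough to make $A/q_k$, $B/q_k-Z_i$ and $C/q_k$ smaller in probability, uniformly in $\theta$, than any tolerance known at the end of step $j$. The first two will be handled by the choice of $\ell_i$, and the third by choices made at steps $j+1,\ldots,i$. For $A$ and $C$ we use fractional moments, as in \cite{kp}.

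Below, $o(1)$ refers to $\ell_i\to\infty$ in $\Lambda$ with all earlier choices fixed, and is uniform in $\theta\in\Theta$. By (\ref{kappa}) and (\ref{q}),
\begin{equation}\label{logq}
\ln q_k=(\alpha-\theta-\gamma_k+o(1))\,\ell_i .
\end{equation}

\smallskip
\noindent{\it The term $A$}. Let $x:=\beta_i/\theta\in[\beta_i,1)$. The vertices counted in $A$ have the types of their strict ancestors in $\cB_i$. By subadditivity of $y\mapsto y^x$, we have $E[A^x]\le\pi_k/(1-m_{\cB_i}(\beta_i))$. With (\ref{logq}), this gives
$$
E\big[(A/q_k)^x\big]\le\exp\Big(-x\,\ell_i\Big(\frac{\gamma_k\theta}{\beta_i}+\alpha-\theta-\gamma_k+o(1)\Big)\Big),
$$
which tends to $0$ by (\ref{margin}).

\smallskip
\noindent{\it The term $B$}. Let $Z_{k,p}$ be the contribution of generation $p$ to $Z_k$. Let $G_p$ be the sum of $L(u)^{\theta}$ over the vertices of generation $p$ whose strict ancestors have types in $\cA_i$. We have
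$$
E[G_1^2]=\sum_{a\in\cA_i}\Big(m_a(2\theta)+\frac{m_a(\theta)^2}{\pi_a}\Big)\le D,
$$
where $D$ depends on neither $\theta$ nor $\ell_i$, because $m_i(2\theta)\le m_i(\theta)\le1$. Minkowski's inequality and induction give $E[G_p^2]\le D^p$. Moreover $Z_{k,p}\le G_p$, and each vertex counted in $G_p$ has type $k$ with probability $\pi_k$, independently of $G_p$. Hence
\begin{equation}\label{moments}
E[Z_{k,p}]\le\pi_k(1-\kappa_i)^p,\qquad E[Z_{k,p}^2]\le\pi_kD^p .
\end{equation}
Given $J(e)=i$, we have $Z_k=\sum_{p\ge0}V_p$, where $V_p:=\sum_{|u|=1}L(u)^{\theta}Z_{k,p}^u$ is a compound Poisson variable. Its conditional mean is at most $q_k(1-\kappa_i)^p$. Its conditional variance is
$$
\frac{m_i(2\theta)}{\pi_i}\,E[Z_{k,p}^2]\le e^{-\theta\ell_i}\,\frac{m_i(\theta)\pi_k}{\pi_i}\,D^p\le e^{-\theta\ell_i}q_kD^p .
$$
Therefore
$$
E\Big[\,\Big|\frac{Z_k}{q_k}-1\Big|\ \Big|\ J(e)=i\Big]\le\sum_{p\ge0}\min\Big\{2(1-\kappa_i)^p,\ \Big(\frac{D^pe^{-\theta\ell_i}}{q_k}\Big)^{1/2}\Big\}.
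$$
By (\ref{logq}), $e^{-\theta\ell_i}/q_k=e^{-(\alpha-\gamma_k+o(1))\ell_i}$, so the sum tends to $0$. By the branching property, $E|B/q_k-Z_i|$ is at most $E[Z_i]$ times the left side. It also tends to $0$.

\smallskip
\noindent{\it The term $C$}. Decomposing according to the first ancestor of type $i$, we find
$$
E[B+C]=\frac{\pi_i\,q_k}{1-m_{\cB_i}(\theta)}\le\frac{q_k}{\kappa_i} .
$$
If $u$ is counted in $C$, then its first ancestor $v$ with a type outside $\cA_j$ has its type in $\cB_i\setminus\cA_j$. So $C=\sum_vL(v)^{\theta}R^v$, where the sum runs over all vertices $v$ with $J(v)\in\cB_i\setminus\cA_j$ whose strict ancestors have types in $\cA_j$, and where $R:=\sum_{|u|=1}L(u)^{\theta}(B+C)^u$. We have
$$
E[R\,|\,J(e)=a]\le\frac{m_a(\theta)}{\pi_a}\,\frac{q_k}{\kappa_i} .
$$
Now let $x:=\beta_{j+1}/\theta$, which lies in $[\beta_{j+1},\beta_{j+1}/\alpha]\subset(0,1)$. Since $\cA_j\subset\cB_{j+1}$, we have $m_{\cA_j}(\beta_{j+1})<1$. Subadditivity and Jensen's inequality give
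\begin{equation}\label{termC}
E\big[(C/q_k)^x\big]\le\frac{1}{\kappa_i\,(1-m_{\cA_j}(\beta_{j+1}))}\sum_{a\in\cB_i\setminus\cA_j}\pi_a^{1-x}\,m_a(\theta)^x .
\end{equation}
The factor in front of the sum is known once $\beta_{j+1}$ is chosen. The sum has at most $2i$ terms, indexed by types $h^*$ or $h$ with $j<h\le i$. The term of $h^*$ is at most $\pi_{h^*}^{1-\beta_{j+1}/\alpha}$, which is small if $\pi_{h^*}$ is small. The term of $h$ is at most $m_h(\alpha)^{\beta_{j+1}}$, which tends to $0$ as $\ell_h\to\infty$ because $m(\alpha)<\infty$. Both $\pi_{h^*}$ and $\ell_h$ are chosen after $\beta_{j+1}$. A given $h$ occurs in (\ref{termC}) only for $h\le i\le2h-1$, so each step receives finitely many requirements. $\Box$

\section{Proof of Theorems \ref{many} and \ref{dimension}}\label{sect_many}

To a sequence $\omega$ we associate the chain of special types $i_0:=1$, $i_n:=2i_{n-1}+\omega_n$.

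\bigskip

\noindent{\it Proof of Theorem \ref{many}}. Fix $\theta$ and $\omega$. Since $\eta_h\le\eta_{h-1}/2$, Proposition \ref{step} and the Borel--Cantelli lemma show that
$$
W_{\theta,\omega}:=\lim_{n\to\infty}U_{i_n}
$$
exists a.s.\ and is finite. They also show that, for every $i$ in the chain,
\begin{equation}\label{close}
\Prob\big(|W_{\theta,\omega}-U_i|>2\eta_{\lfloor i/2\rfloor}\big)\le2\eta_{\lfloor i/2\rfloor} .
\end{equation}
As $U_1={\bf 1}_{\{J(e)=1\}}$, we get $\Prob(W_{\theta,\omega}\ge7/8)\ge3/8$.

For $n$ large, the type of the root belongs to $\cA_{i_{n-1}}\cup\{0\}$, and then $U_{i_n}=\sum_{|u|=1}L(u)^{\theta}\,U_{i_n}^u$. The sum has finitely many terms, so the identity passes to the limit. By Remark A applied to $H(t)=t^{\theta}W_{\theta,\omega}$, the limit depends only on the weights. It is therefore a cascade of exponent $\theta$, and $E[\exp(-t^{\theta}W_{\theta,\omega})]$ is the Laplace transform of a solution.

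Suppose that the solutions indexed by $(\theta,\omega)$ and $(\theta',\omega')$ are equal up to scaling. By Remark A, there is $c>0$ such that $(ct)^{\theta}W_{\theta,\omega}=t^{\theta'}W_{\theta',\omega'}$ a.s.\ for each $t$. So $\theta=\theta'$, and the two cascades are proportional.

Assume that $\omega\ne\omega'$. The two chains separate at some type $i$, that of $\omega$ going to $k$ and that of $\omega'$ to $k'$, where $\{k,k'\}=\{2i,2i+1\}$. On $\{J(e)=k\}$ we have $U_k=1/Q_k$ and $U_{k'}=0$. By (\ref{close}) and (\ref{eta}), with probability at least $\pi_k-4\eta_i>0$,
$$
W_{\theta,\omega}\ge\frac1{Q_k}-2\eta_i>2\eta_i\ge W_{\theta,\omega'} .
$$
By symmetry, $W_{\theta,\omega'}>W_{\theta,\omega}$ also has positive probability. The cascades are not proportional, a contradiction.

In the last assertion of the theorem, the necessity of (a) is what we have just proved. Its sufficiency is the result (\ref{classical}) of \cite{abm}. $\Box$

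\bigskip

For the last theorem, $\theta=\alpha=1$ and the weights are at most $1$. We write $W:=W_{1,\omega}$ and $M:=M_{\omega}$. Let $i,k$ be consecutive types in the chain of $\omega$, and $j:=\lfloor i/2\rfloor$. A vertex $u$ counted in $B$ has an ancestor in $\cL_i$. We denote by $w$ the child of this ancestor on the path to $u$. We say that $u$ is {\it good} if
\begin{equation}\label{good}
L(u)\ge e^{-(1+1/i)\ell_i},\qquad Z_k^w\le\ell_i,\qquad |W^u-U_k^u|\le2\eta_i,\qquad |W^w-U_k^w|\le2\eta_i .
\end{equation}
Let $B'$ be the contribution to $B$ of the vertices which are not good.

\begin{proposition}\label{typical}
The parameters can be chosen so that moreover, for all $\omega$ and all such $i,k$,
$$
E[B']\le2^{-i}Q_k\qquad\mbox{and}\qquad |\ln Q_k+\gamma_k\ell_i|\le\ell_i/i .
$$
\end{proposition}

\noindent{\it Proof}. The second inequality holds for $\ell_i$ large, by (\ref{logq}). For the first, define a probability on trees with a distinguished vertex by
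$$
E^*[F]:=\frac1{E[B]}\,E\Big[\sum_{u\text{ counted in }B}L(u)F(\cT,u)\Big].
$$
Then $E[B']/Q_k=E[U_i]\,\Prob^*(u\mbox{ is not good})$, and $E[U_i]$ is known at the end of step $j$. So it suffices to make each condition in (\ref{good}) fail with small $\Prob^*$-probability.

Under $\Prob^*$, the path to $u$ consists of a geometric number of steps from vertices with types in $\cA_j$, then one step from a vertex of type $i$, then a geometric number of steps from vertices with types in $\cA_i$. Apart from the middle step, the mean number of steps from type $a$ is at most $2m_a(1)/\kappa_i$. Since $m_i(1)\to0$ as $\ell_i\to\infty$, a second step from type $i$ has probability $o(1)$. The weights of steps from types in $\cB_i$ are bounded below independently of $\ell_i$, and the middle step has weight at least $e^{-\ell_i-1}$. By Markov's inequality, the first condition fails with probability $o(1)$.

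Under $\Prob^*$, the subtree rooted at $w$ has the original law biased by $Z_k$, and $E[Z_k]\ge\pi_k$. For $p\ge1$, write $Z_k=Z'+Z''$, where $Z'$ is the contribution of generations $0,\ldots,p-1$. By (\ref{moments}),
$$
\Prob^*(Z_k^w>\ell_i)\le\frac{E[Z_k;\,Z_k>\ell_i]}{\pi_k}\le\frac{4E[Z'^2]}{\ell_i\,\pi_k}+\frac{2E[Z'']}{\pi_k}\le\frac{4p}{\ell_i}\sum_{n<p}D^n+\frac{2(1-\kappa_i)^p}{\kappa_i} .
$$
Letting $\ell_i\to\infty$ and then $p\to\infty$, we see that the second condition also fails with probability $o(1)$.

Now fix $\ell_i$. This determines $\pi_k$ and the law of $Z_k$. Under $\Prob^*$, the subtree rooted at $u$ has the original law conditioned on $J(e)=k$. By (\ref{close}), the last two conditions fail with total probability at most
$$
\frac{2\eta_i}{\pi_k}+\frac1{\pi_k}\sup\big\{E[Z_k;F]:\ \Prob(F)\le2\eta_i\big\}.
$$
This bound does not depend on the rest of $\omega$. It tends to $0$ with $\eta_i$, since $Z_k$ is integrable. $\Box$

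\bigskip

\noindent{\it Proof of Theorem \ref{dimension}}. We let $(i,k)=(i_n,i_{n+1})$ run along the chain. The sets $[u]$, for $u$ good, are disjoint. For such a vertex $U_k^u=1/Q_k$, so (\ref{eta}) and (\ref{good}) give $W^u\ge(1-2^{-i-1})/Q_k$. The rays which meet no good vertex of $\cL_k$ therefore have $M$-measure at most
$$
W-(1-2^{-i-1})\,\frac{B-B'}{Q_k}\le\Big|W-\frac{B}{Q_k}\Big|+2^{-i-1}\frac{B}{Q_k}+\frac{B'}{Q_k} .
$$
By Proposition \ref{step} and (\ref{close}), almost surely $|W-B/Q_k|\le3\eta_j$ for $n$ large. By Proposition \ref{typical}, the terms $B'/Q_k$ have an a.s.\ finite sum over $n$. The bound above is thus a.s.\ summable. Hence, almost surely, $M$-a.e.\ ray $r$ contains a good vertex $u_{n+1}\in\cL_{i_{n+1}}$ for all large $n$.

For $n$ large, $u_n$ is the ancestor of $u_{n+1}$ in $\cL_{i_n}$. Let $w$ be the child of $u_n$ on $r$, and let $v$ be any vertex of $r$ from $w$ to $u_{n+1}$, both included. Since $M([u_{n+1}])\le M([v])\le M([w])$ and $L(w)\le e^{-\ell_i}$, conditions (\ref{good}) and (\ref{eta}) give
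$$
e^{-(1+1/i)\ell_i}\le L(v)\le e^{-\ell_i},\qquad \frac{e^{-(1+1/i)\ell_i}}{2Q_k}\le M([v])\le\frac{(\ell_i+1)\,e^{-\ell_i}}{Q_k} .
$$
All but finitely many vertices of $r$ are covered in this way. By Proposition \ref{typical} and (\ref{gamma}), we conclude that for $M$-a.e.\ ray $r$,
$$
\lim_{p\to\infty}\frac{\ln M([r_p])}{\ln L(r_p)}=\lim_{n\to\infty}(1-\gamma_{i_n})=\sum_{n\ge1}\omega_n2^{-n} .
$$
The set $[u]$ has diameter at most $L(u)$. Conversely, any set of at least two rays is contained in some $[u]$ with $L(u)$ equal to its diameter. Billingsley's lemma (\cite{billingsley}, \S 14) therefore identifies this limit with $\dim(M)$ on $\{W>0\}$. $\Box$

\end{document}
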